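# A short, self-contained proof of the classification of limit varieties generated by flat groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Jackson, Zhao and Lei determined the finite minimal nonabelian $p$-groups whose flat extensions generate limit varieties of additively idempotent semirings. Their proof combines theorems of Jackson, Ol'shanskiĭ and Rédei with a case analysis. We give a short proof that assumes none of these theorems and treats all the groups at once.

## 1. Introduction

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. The *flat extension* of a group $G$ is the ai-semiring $G^\flat=G\cup\{0\}$, where $0$ is a multiplicative zero, $x+x=x$, and $x+y=0$ for $x\ne y$.

We write $\mathsf V(S)$ for the variety generated by $S$, and call a variety *commutative* if it satisfies $xy\approx yx$. A *limit variety* is a nonfinitely based variety whose proper subvarieties are all finitely based. A nonabelian group is *minimal nonabelian* if all its proper subgroups are abelian.

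For a prime power $q=p^m>2$, put
$$M_q=\langle a,b,c\mid a^q=b^q=c^p=1,\ ab=bac,\ ac=ca,\ bc=cb\rangle .$$
This is the group $M_p(m,m,1)$ of [1]. The condition $q>2$ says that $m\ge2$ if $p=2$, and $m\ge1$ otherwise.

### Previous results

The main classification theorem of Ren, Jackson, Zhao and Lei [1, Theorem 2.12 in the arXiv version] is the following.

> *Let $G$ be a finite minimal nonabelian $p$-group. Then $\mathsf V(G^\flat)$ is a limit variety if and only if $G\cong M_q$ for some $q=p^m>2$.*

Their proof has four ingredients:

1. Jackson's lattice isomorphism between quasivarieties and varieties of flat extensions, and his theorem that it preserves finite and nonfinite axiomatisability [2].
2. Ol'shanskiĭ's theorem that a finite group has a finite basis of quasi-identities exactly when its Sylow subgroups are abelian [3].
3. Rédei's classification of the minimal nonabelian $p$-groups [4].
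4. A case-by-case study of subgroups of direct powers of the groups on Rédei's list.

Other limit varieties of ai-semirings appear in [1] and in later work such as [6, 7]. I know of no other proof of this classification.

### What is new

We prove the classification in the following more detailed form.

**Theorem.** *Let $G$ be a finite minimal nonabelian $p$-group of exponent $q$.*

*(a) A subvariety of $\mathsf V(G^\flat)$ is finitely based if and only if it is commutative.*

*(b) $\mathsf V(M_q^\flat)$ is the least noncommutative subvariety of $\mathsf V(G^\flat)$, and hence its only limit subvariety.*

*(c) $\mathsf V(G^\flat)$ is a limit variety if and only if $G\cong M_q$.*

Here $q>2$, because groups of exponent $2$ are abelian. Each $M_q$ has exponent $q$ (Section 3), so part (c) is exactly the quoted theorem.

The contribution is the proof.

- Ingredients 3 and 4 are replaced by one observation: whichever $G$ we start from, $M_q$ is the free group of rank two in the variety generated by $G$.
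- Ingredient 2 is replaced by an explicit construction, checked by the pigeonhole principle and the rank of a block diagonal matrix.
- Ingredient 1 is replaced by two short lemmas. No axiom system has to be translated.

We assume only textbook facts: a variety generated by a finite algebra is locally finite, finite abelian groups are products of cyclic groups, and the basic properties of the Frattini subgroup of a finite $p$-group.

**Sources of ideas.** Lemmas 1 and 2 are special cases of results of Jackson [2], proved here directly. The laws (1) and the device of encoding a presentation in an identity follow [2] and [5, Section 4]. Proposition 4 is a special case of Ol'shanskiĭ's result [3], in the form reported in [5, Section 3]. The strategy of finding a group outside a quasivariety whose small subgroups lie inside it is his. That a quasivariety contains the free algebras of the variety it generates is standard, and is noted in [1] for the infinite examples given there. The groups $M_q$ occur as relatively free groups in work on quasivarieties such as [8].

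## 2. Two lemmas on flat groups

If the exponent of a group $H$ divides $d$, then $H^\flat$ satisfies
$$x^dy\approx yx^d,\qquad x+y\approx x(x+y)^d. \tag{1}$$

**Lemma 1.** *A variety of ai-semirings satisfying (1) is generated by its members of the form $H^\flat$, where $H$ is a finitely generated group of exponent dividing $d$.*

*Proof.* Let $S$ belong to the variety. Putting $y=x$ in (1) gives $x^{d+1}\approx x$. So every $d$th power is idempotent, and every idempotent is central.

For an idempotent $e$, let $H_e$ be the group of units of the monoid $eS$. Its exponent divides $d$. Let $u,v\in eS$.

- If $uv$ is a unit, cancelling it from $u^d\cdot uv=uv$ gives $u^d=e$. So $u$ and $v$ are units.
- If $u+v$ is a unit, then $u+v=u(u+v)^d=u$, and likewise $u+v=v$.

Thus sending the nonunits to $0$ is a homomorphism $eS\to H_e^\flat$. Composing it with $x\mapsto ex$ gives a homomorphism $\pi_e:S\to H_e^\flat$. Its image contains $H_e$, so it is either a singleton or all of $H_e^\flat$.

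These maps separate points. Indeed, suppose that $\pi_e(a)=\pi_e(b)$ for all $e$. For $e=a^d$ we have $a\in H_e$, so $a=a^db$. Symmetrically $b=b^da$, and therefore $b=b^da^db=a^db=a$.

So $S$ lies in the variety generated by those $H_e^\flat$ that are quotients of $S$. Finally, an identity that fails in $H_e^\flat$ fails in $H^\flat$ for some finitely generated $H\le H_e$. ∎

**Lemma 2.** *For finite groups $G$ and $H$, we have $H^\flat\in\mathsf V(G^\flat)$ if and only if $H$ embeds in a finite direct power of $G$.*

*Proof.* Sending every tuple with a zero coordinate to $0$ is a homomorphism from $(G^\flat)^s$ onto $(G^s)^\flat$. This proves "if".

Conversely, let $H^\flat\in\mathsf V(G^\flat)$. Take a variable $x_g$ for each $g\in H$, and form, in any fixed order, the product
$$T=\prod_{g,h\in H}(x_gx_h+x_{gh}).$$
For distinct $a,b\in H$, the identity $Tx_a\approx Tx_b$ fails in $H^\flat$ under $x_g\mapsto g$. So it fails under some assignment in $G^\flat$. There $x_a\ne x_b$ and $T\ne0$, and the latter says that $g\mapsto x_g$ is a homomorphism $H\to G$. Hence the finitely many homomorphisms $H\to G$ separate points. ∎

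## 3. The relatively free groups

### The groups $M_q$

The presentation of $M_q$ gives $|M_q|\le pq^2$. Its relations hold for the three standard generators of the group $\mathbb Z_q\times\mathbb Z_q\times\mathbb Z_p$ with multiplication
$$(i,j,k)(i',j',k')=(i+i',\ j+j',\ k+k'+ij').$$
So this group is $M_q$. It has exponent $q$, because $(i,j,k)^q=(0,0,\binom q2ij)$ and $p$ divides $\binom q2$ when $q>2$.

If two elements do not commute, then $ij'-i'j\not\equiv0\pmod p$. Their commutator then generates $\langle c\rangle$, and their images generate $M_q/\langle c\rangle=\mathbb Z_q^2$. So they generate $M_q$. Thus $M_q$ is minimal nonabelian.

### The free groups of the variety of $G$

From now on $G$ is a finite minimal nonabelian $p$-group of exponent $q$. We write $[x,y]=x^{-1}y^{-1}xy$. Recall that the Frattini subgroup of a finite $p$-group $A$ is
$$\Phi(A)=\{g^pc: g\in A,\ c\in A'\}.$$

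Since $G$ is not cyclic, each subgroup $\langle g\rangle\Phi(G)$ is proper, hence abelian. So $\Phi(G)$ is central. In particular, commutators in $G$ are central, $[x,y]$ is multiplicative in each argument, and $[x,y]^p=[x^p,y]=1$.

Let $F_n$ be the subgroup of $G^{G^n}$ generated by the coordinate functions $x_1,\dots,x_n:G^n\to G$. This is the free group of rank $n$ in the variety generated by $G$. Up to isomorphism, it depends only on the group identities of $G$.

**Lemma 3.** *Every element of $F_n$ has a unique expression*
$$\prod_i x_i^{a_i}\prod_{i<j}[x_i,x_j]^{c_{ij}}\qquad(a_i\in\mathbb Z_q,\ c_{ij}\in\mathbb Z_p).$$
*Hence $F_n/F_n'\cong\mathbb Z_q^n$, and the central subgroup $F_n'$ is a vector space over $\mathbb Z_p$ with basis $\{[x_i,x_j]: i<j\}$. Moreover, $F_2\cong M_q$.*

*Proof.* The laws just noted let us collect any word into this form. To recover $a_i$, evaluate $x_i$ at an element of order $q$ and the other variables at $1$. Once the $a_i$ are known, recover $c_{ij}$ by evaluating $x_i,x_j$ at a noncommuting pair and the other variables at $1$.

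In particular, $|F_2|=pq^2$. Since $x_1,x_2,[x_1,x_2]$ satisfy the defining relations of $M_q$, we get $F_2\cong M_q$. ∎

We also record $F_n'$ by matrices. For $g\in F_n$, let $\bar g\in\mathbb Z_p^n$ be the column vector $(a_i)$ reduced modulo $p$. There is an injective linear map $\mu$ from $F_n'$ to the $n\times n$ matrices over $\mathbb Z_p$ such that
$$\mu([g,h])=\bar g\,\bar h^{\mathsf T}-\bar h\,\bar g^{\mathsf T}. \tag{2}$$
To see this, define $\mu$ by (2) on the basis. It is injective because its $(i,j)$ entry, for $i<j$, is $c_{ij}$. Formula (2) then holds for all $g,h$, since both sides are homomorphisms in each argument and agree on generators.

## 4. The obstruction to a finite basis

**Proposition 4.** *For every $k\ge1$ there are an integer $n$ and a finite group $E$ such that*

*(i) $E$ does not embed in any direct power of $G$;*

*(ii) every subgroup of $E$ generated by $k$ elements embeds in $F_n$.*

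*Proof.* Put $N=|G|^{k+1}+1$, $n=N(k+1)$ and $F=F_n$. Split the free generators into $k+1$ consecutive blocks $x_{1t},\dots,x_{Nt}$, where $0\le t\le k$. For $1\le i<j\le N$ put
$$w_{ij}=[x_{i0},x_{j0}]\,[x_{i1},x_{j1}]\cdots[x_{ik},x_{jk}].$$
By Lemma 3, these are linearly independent elements of the central subgroup $F'$. Define
$$W=\Big\{\prod_{i<j}w_{ij}^{\,c_{ij}}:\ \sum_{i<j}c_{ij}=0\text{ in }\mathbb Z_p\Big\},\qquad E=F/W.$$
All the $w_{ij}$ have the same image $z$ in $E$, and $z\ne1$.

(i) Consider any homomorphism $E\to G$. By the pigeonhole principle, there are $i<j$ such that $(x_{i0},\dots,x_{ik})$ and $(x_{j0},\dots,x_{jk})$ have the same image in $G^{k+1}$. Then $w_{ij}$ maps to $1$. So every homomorphism $E\to G$ kills $z$.

(ii) Such a subgroup has the form $A/W$, where $A=\langle g_1,\dots,g_k\rangle W$ for some $g_1,\dots,g_k\in F$. We claim that $W\cap\Phi(A)=1$.

Let $w=g^pc\in W$, with $g\in A$ and $c\in A'$. Then $g^p\in F'$. Since $F/F'\cong\mathbb Z_q^n$, we can write $g=h^{q/p}c'$ with $h\in F$ and $c'\in F'$. Hence $g^p=h^q(c')^p=1$, and so $w\in A'$.

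As $W$ is central, $A'$ is generated by the commutators $[g_r,g_s]$. By (2), the columns of $\mu(w)$ lie in the span of $\bar g_1,\dots,\bar g_k$. So $\mu(w)$ has rank at most $k$.

On the other hand, each $\mu(w_{ij})$ is block diagonal with $k+1$ identical $N\times N$ blocks. The same is then true of $\mu(w)$, so its rank is a multiple of $k+1$. Therefore $\mu(w)=0$ and $w=1$, which proves the claim.

In the vector space $A/\Phi(A)$, choose a complement $L/\Phi(A)$ to the image of $W$. Then $LW=A$ and $L\cap W\subseteq\Phi(A)\cap W=1$. Thus $A/W\cong L\le F$. ∎

## 5. Proof of the Theorem

We use the following observation.

> **(P)** A nonabelian subgroup of a direct power of a minimal nonabelian group maps onto that group.

Indeed, some coordinate projection has nonabelian image, and that image cannot be a proper subgroup.

Let $\mathcal V$ be a subvariety of $\mathsf V(G^\flat)$. The trivial variety is commutative and finitely based, so assume that $\mathcal V$ is nontrivial. By Lemma 1 and local finiteness, $\mathcal V$ is generated by semirings $H^\flat$, where the groups $H$ are finite of exponent dividing $q$.

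**Suppose that $\mathcal V$ is commutative.** Let $d$ be the largest order of an element in any of these groups, and let $C_d$ be the cyclic group of order $d$. Then $C_d^\flat\in\mathcal V$. All the element orders are powers of $p$, so they divide $d$. Hence $\mathcal V$ is contained in the ai-semiring variety $\mathcal A_d$ defined by
$$xy\approx yx,\qquad x+y\approx x(x+y)^d.$$
By Lemma 1, $\mathcal A_d$ is generated by flat extensions of finite abelian groups of exponent dividing $d$. These groups embed in finite powers of $C_d$, so Lemma 2 gives $\mathcal A_d\subseteq\mathsf V(C_d^\flat)\subseteq\mathcal V$. Thus $\mathcal V=\mathcal A_d$ is finitely based.

**Suppose that $\mathcal V$ is not commutative.** Then one of the groups $H$ is nonabelian. It embeds in a power of $G$ by Lemma 2, and maps onto $G$ by (P). So $H$ and $G$ satisfy the same group identities, and $F_n$ embeds in $H^{H^n}$. By Lemma 2,
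$$F_n^\flat\in\mathcal V\quad\text{for every }n. \tag{3}$$

Given $k$, take $E$ from Proposition 4. By (ii), any $k$ elements of $E^\flat$ lie in a subsemiring that embeds in $F_n^\flat$. By (3), $E^\flat$ therefore satisfies every identity of $\mathcal V$ in at most $k$ variables. But $E^\flat\notin\mathcal V$, by (i) and Lemma 2. As $k$ is arbitrary, $\mathcal V$ has no finite basis. This proves (a).

Taking $n=2$ in (3) shows that every noncommutative subvariety, including $\mathsf V(G^\flat)$ itself, contains the noncommutative semiring $M_q^\flat$. Together with (a), this proves (b).

By (b), $\mathsf V(G^\flat)$ is a limit variety if and only if it equals $\mathsf V(M_q^\flat)$. This holds if $G\cong M_q$. Conversely, if the two varieties are equal, then by Lemma 2 each of $G$ and $M_q$ embeds in a power of the other. By (P), each maps onto the other. Both are finite, so $G\cong M_q$. This proves (c). ∎

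## 6. Consequences

The semiring $M_q^\flat$ satisfies $x^{d+1}\approx x$ exactly when $q$ divides $d$. So the limit varieties $\mathsf V(M_q^\flat)$, one for each prime power $q>2$, are pairwise distinct.

**Corollary.** *Let $K$ be a finite group with a nonabelian Sylow subgroup. Then $\mathsf V(K^\flat)$ is a limit variety if and only if $K$ embeds in a finite direct power of some $M_q$. In that case $\mathsf V(K^\flat)=\mathsf V(M_q^\flat)$.*

*Proof.* The group $K$ contains a minimal nonabelian $p$-subgroup, say of exponent $q$. By (b), $\mathsf V(K^\flat)$ contains the limit variety $\mathsf V(M_q^\flat)$. If $\mathsf V(K^\flat)$ is itself a limit variety, the two are equal, and Lemma 2 gives the embedding.

Conversely, if $K$ embeds in a finite power of $M_q$, then $\mathsf V(K^\flat)$ is a noncommutative subvariety of $\mathsf V(M_q^\flat)$. By (b), they are equal. ∎

The remaining finite groups, whose Sylow subgroups are all abelian, are known to have finitely based flat extensions ([3] and [2, Theorem 7.3]). This fact is not used in any proof above. Combined with the Corollary, it shows, as in [1], that the varieties $\mathsf V(M_q^\flat)$ are all the limit varieties generated by the flat extension of a finite group.

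## References

1. M. Ren, M. Jackson, X. Zhao and D. Lei, *Flat extensions of groups and limit varieties of additively idempotent semirings*, J. Algebra 623 (2023), 64–85; arXiv:2208.13973.
2. M. Jackson, *Flat algebras and the translation of universal Horn logic to equational logic*, J. Symbolic Logic 73 (2008), 90–128.
3. A. Yu. Ol'shanskiĭ, *Conditional identities in finite groups*, Siberian Math. J. 15 (1974), 1000–1003.
4. L. Rédei, *Das "schiefe Produkt" in der Gruppentheorie*, Comment. Math. Helv. 20 (1947), 225–264.
5. M. Jackson, *Low growth equational complexity*, arXiv:1607.07156.
6. S. Lyu, M. Ren and M. Yue, *A new limit variety of additively idempotent semirings*, arXiv:2604.18588.
7. Q. Ma and M. Yue, *An additively idempotent semiring of least order generating a limit variety*, arXiv:2611.13944.
8. V. V. Lodeishchikova and S. A. Shakhova, *Levi classes of quasivarieties of nilpotent groups of exponent $p^s$*, Algebra i Logika 61 (2022), 77–92.
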